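\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\free}{\mathit{free}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of the 2-Approximation for the Height of
Maximal Outerplanar Graph Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the problem of drawing a maximal outerplanar
graph on few layers. Biedl and Demontigny approximated the optimum height
within a factor of 2 by bounding it from both sides in terms of the
umbrella depth. We give a simpler proof of their theorem. The main
ingredient is a description of the umbrella depth by nested obstructions,
which we call {\em cores}. A short combinatorial argument shows that cores
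force large pathwidth, and one left-to-right sweep per level of recursion
produces the drawing. As a by-product, the height achieved is less than
twice the pathwidth.
\end{abstract}

\section{Introduction}

A basic goal in graph drawing is to fit a crossing-free picture of a graph
into little space. Here the measure of space is the {\em height}, i.e.,
the number of horizontal layers that the picture uses, and the graphs are
maximal outerplanar. We write $\OPT(G)$ for the smallest height of a planar
drawing of $G$.

Deciding whether $\OPT(G)\le H$ is fixed-parameter tractable in $H$
\cite{DFK}, but the dependence on $H$ is severe, and so one looks for
approximations. The usual yardstick is the pathwidth $pw(G)$, which never
exceeds $\OPT(G)$ \cite{FLW}. It has been used for trees, both without
\cite{Sud} and with \cite{BB} a prescribed order of the edges.

For 2-connected outerplanar graphs, Biedl \cite{WAOA} achieved height
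$4pw(G)-3$, and Babu et al.~\cite{BBCR} extended this to height $O(pw(G))$
for all outerplanar graphs. Biedl and Demontigny \cite{BD,Dem} lowered the
factor from 4 to 2 for maximal outerplanar graphs. They replaced the
pathwidth by two new parameters, the {\em umbrella depth} $ud^{\free}(G)$
and the {\em bonnet depth} $bd^{\free}(G)\le ud^{\free}(G)$, and proved
that $ud^{\free}(G)+1\le \OPT(G)\le 2bd^{\free}(G)+1$. Most of their effort
goes into the lower bound, for which they repeatedly cut, reflect and
reassemble a drawing while keeping track of curves that escape to its
boundary. Their algorithm rests on a dynamic program with six types of
depth. We know of no other proof of their result.

In this paper, we prove the slightly stronger chain
\begin{equation}\label{eq:chain}
ud^{\free}(G)+1\;\le\; pw(G)\;\le\;\OPT(G)\;\le\;2bd^{\free}(G)+1
\;\le\;2ud^{\free}(G)+1
\end{equation}
with less work. In Section~\ref{sec:cores} we define cores and show that
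they determine the umbrella depth. In Section~\ref{sec:upper} we prove the
upper bound. The drawing is essentially the one of \cite{WAOA,BD}, but it
is built in one pass rather than in several stages. The main simplification
is in Section~\ref{sec:lower}, where the lower bound is proved on path
decompositions, so that no drawing is ever modified. Cores also replace the
six recurrences by a single rule (see the appendix). Altogether we obtain,
in linear time, a drawing of height at most $2pw(G)-1\le 2\OPT(G)-1$.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a maximal outerplanar graph with $n\ge 3$ vertices, viewed as a
triangulated polygon with boundary cycle $C$. An {\em arc} is a subpath of
$C$ whose two ends are adjacent in $G$. We write $[u,v]$ for the arc that
runs clockwise from $u$ to $v$, so every edge of $G$ gives two arcs. An arc
is {\em trivial} if it has only one edge, and {\em full} if it has all $n$
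vertices. The {\em interior} of an arc $A$ is the path left after deleting
both ends, and $G[A]$ is the subgraph induced by the vertices of $A$.
Unless $A$ is trivial, $G[A]$ is again a triangulated polygon. Containment
of arcs always means containment as paths. Since edges do not cross and
inner faces are triangles, we have:

\begin{observation}\label{obs:arcs}
Let $A=[u,v]$ be an arc.
\begin{enumerate}
\item[(a)] All neighbours of an interior vertex of $A$ belong to $A$.
\item[(b)] Any two arcs contained in $A$ are nested or edge-disjoint.
\item[(c)] If $A$ is non-trivial, then it splits in a unique way into two
arcs $[u,c]$ and $[c,v]$, its {\em children}. Every arc properly contained
in $A$ is contained in a child.
\end{enumerate}
\end{observation}

\noindent{\bf Graph drawing: }
As in \cite{BD}, a {\em drawing} is a flat visibility representation.
Vertices are disjoint horizontal segments on {\em layers} (horizontal lines
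with integer $y$-coordinate), and edges are horizontal or vertical segments
that cross no other edge and meet no vertex besides their ends. No
embedding is prescribed. The {\em height} is the number of layers used,
and we number the layers from the top. A graph has such a drawing of height
$H$ if and only if it has a planar straight-line drawing of height $H$
\cite{Trans}. We need this fact only to carry the results over to other
drawing models.

\smallskip\noindent{\bf Pathwidth: }
A {\em path decomposition} is a sequence $X_1,\dots,X_m$ of vertex sets
({\em bags}) such that each vertex lies in a non-empty interval of bags and
the ends of each edge share a bag. Consequently, the bags that meet a
connected subgraph also form an interval. The {\em pathwidth} is the least
$w$ for which some path decomposition has bags of size at most $w+1$.

\section{Cores, umbrellas and bonnets}\label{sec:cores}

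In this section, we introduce the obstructions that drive both the lower
bound and the algorithm.

\begin{definition}\label{def:core}
A {\em $1$-core} is an arc with three vertices. For $k\ge1$, a
{\em $(k+1)$-core} is an arc that is inclusion-minimal among the arcs whose
interior contains two distinct $k$-cores. The {\em rank} $\rho(A)$ of a
non-trivial arc $A$ is the largest $k$ such that $A$ contains a $k$-core.
Trivial arcs have rank $0$.
\end{definition}

Passing repeatedly to a non-trivial child shows that every non-trivial arc
contains a 1-core, so the rank is well-defined. The definition and
Observation~\ref{obs:arcs}(b) immediately give:

\begin{observation}\label{obs:cores}
Let $k\ge1$. Distinct $k$-cores in an arc $A$ are edge-disjoint, and
$\rho(A)\ge k+1$ if and only if the interior of $A$ contains two of them.
\end{observation}

\noindent{\bf Umbrellas and bonnets: }
We now express the parameters of \cite{BD} in terms of arcs.

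\begin{definition}\label{def:depth}
Let $A$ be a non-trivial arc and $F$ a set of edges of $A$. The
{\em hanging arcs} of $(A,F)$ are the maximal arcs that lie in the interior
of $A$ and use no edge of $F$. Set $ud=bd=0$ for trivial arcs, and
otherwise
$$ ud(A)=1+\min_{F}\max_{B}\, ud(B), \qquad
   bd(A)=1+\min_{F}\max_{B}\, bd(B). $$
For $ud$, the set $F$ consists of one edge of $A$. For $bd$, it consists of
one edge from each child of $A$. In both cases $B$ ranges over the hanging
arcs of $(A,F)$, and an empty maximum is $0$. Finally, $ud^{\free}(G)$ and
$bd^{\free}(G)$ are the minima of $ud(A)$ and $bd(A)$ over all full arcs $A$.
\end{definition}

To match this with \cite{BD}, let $A=[u,v]$. The inner faces of $G[A]$ that
lie in no $G[B]$ are those incident to $u$ or $v$ (which supply the fans)
and those on the dual paths from $(u,v)$ to the edges of $F$ (the handle or
ribbon). The two kinds of sets $F$ thus give exactly the umbrellas and the
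bonnets with cap $(u,v)$, and the graphs $G[B]$ with $B$ non-trivial are
their hanging subgraphs. So $ud(A)$ and $bd(A)$ are the least depths of an
umbrella system and of a bonnet system of $G[A]$ with root-edge $(u,v)$.

\begin{lemma}\label{lem:rank}
Every arc $A$ satisfies $bd(A)\le ud(A)=\rho(A)$.
\end{lemma}
\begin{proof}
We use induction on the length of $A$, and may assume $k:=\rho(A)\ge1$.
Any set $F=\{g\}$ can be completed to one edge from each child by adding
the first or the last edge of $A$. This changes no hanging arc, so
$bd(A)\le ud(A)$.

By Observation~\ref{obs:cores}, the interior of $A$ contains at most one
$k$-core. Choose $g$ in this core, or arbitrarily if there is none. All
hanging arcs of $(A,\{g\})$ then have rank less than $k$, so $ud(A)\le k$.
Conversely, $ud(A)\ge k$ is clear for $k=1$. For $k\ge2$ the interior of
$A$ contains two edge-disjoint $(k-1)$-cores. Whatever $g$ is, one of them
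avoids $g$ and hence lies in a hanging arc, so $ud(A)\ge k$.
\end{proof}

The rank is a variant of the Horton--Strahler number of the dual tree, the
difference being the word ``interior'' in Definition~\ref{def:core}.
Lemma~\ref{lem:rank} is the analogue of the known equality between that
number and the rooted pathwidth of a tree \cite{HS}.

\section{From Hanging Arcs to Drawing}\label{sec:upper}

An {\em $h$-drawing} of an arc $A$ is a drawing of $G[A]$ within layers
$1,\dots,h$ in which the ends of $A$ lie on layer 1 and occupy the two top
corners of the bounding box. This is the invariant used in \cite{WAOA,BD}.
A trivial arc has a 1-drawing.

\begin{lemma}\label{lem:sweep}
Let $A$ be a non-trivial arc, let $F$ consist of one edge from each child,
and let $h\ge1$. If all hanging arcs of $(A,F)$ have $h$-drawings, then $A$
has an $(h+2)$-drawing.
\end{lemma}
\begin{proof}
Let $A_1=[u,c]$ and $A_2=[c,v]$ be the children. It suffices to draw
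$G[A_1]$ on $h+2$ layers so that $u$ fills layer 1 and $c$ reaches the
right boundary on layer $h+2$. For then we draw $G[A_2]$ in the
mirror-symmetric way, put it on the right, join the two copies of $c$, and
add $(u,v)$ horizontally.

Let $g$ be the edge of $F$ in $A_1$. The hanging arcs inside $A_1$
partition the edges of $A_1$ other than $g$ and the first edge. List the
vertices of $A_1$ that are not interior to a hanging arc, in their order
along $A_1$, as
$$u=p_s,\dots,p_1,p_0,\;q_0,q_1,\dots,q_t=c,
\qquad\text{where } g=(p_0,q_0) \text{ and } s,t\ge0.$$
The hanging arcs inside $A_1$ are then $[p_{i+1},p_i]$ for $0\le i<s-1$ and
$[q_j,q_{j+1}]$ for $0\le j<t$. Consider an edge of $G[A_1]$ that does not
belong to $G[B]$ for any hanging arc $B$. Its ends are in the list by
Observation~\ref{obs:arcs}(a), and the subpath of $A_1$ between them
contains $u$ or $g$. So it is a {\em spoke} $(u,p_i)$ or a {\em rung}
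$(p_i,q_j)$. The arcs $[p_i,q_j]$ of the rungs all contain $g$ and hence
are nested. We can therefore walk from $(0,0)$ to $(s,t)$, raising one
index by 1 in each step, so as to visit the pair $(i,j)$ of every rung.

We follow this walk and draw from left to right, with $u$ on layer 1, the
other $p_i$ on layer 2, and the $q_j$ on layer $h+2$; see
Figure~\ref{fig:sweep}. Each new piece gets a vertical strip of its own.
When we are at $(i,j)$, the segments of $u$, $p_i$ and $q_j$ reach the
right boundary. Extend just these segments into a new column. In it, draw
the rung $(p_i,q_j)$ and the spoke $(u,p_i)$ vertically, each provided that
it exists and is still missing. Then take the next step:
\begin{itemize}
\item If $j$ increases, append the $h$-drawing of $[q_j,q_{j+1}]$ upside
down in layers $3,\dots,h+2$, mirrored if needed so that $q_j$ is on the
left. Join the two copies of $q_j$, and extend $u$ and $p_i$ above the new
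piece.
\item If $i$ increases to $i+1<s$, append the $h$-drawing of
$[p_{i+1},p_i]$ in layers $2,\dots,h+1$, with $p_i$ on the left. Join the
two copies of $p_i$, and extend $u$ above and $q_j$ below the new piece.
\item If $i$ increases to $s$, append nothing. Layer 2 holds no vertex from
here on, so the rungs at $p_s=u$ can pass through it.
\end{itemize}
Segments are extended past a piece only on layers that the piece does not
use, so there is no crossing. At $(s,t)$ all edges have been drawn, and $u$
and $q_t=c$ are placed as required.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\foreach \x/\y in {0.5/0,3.5/0.6,6.5/0.6,10.5/0}
  \draw[fill=gray!25] (\x,\y) rectangle ++(2,1.8);
\foreach \x/\a/\b in {0/0/2.4,3/0/2.4,6/0/3,9/2.4/3,10/0/3,13/0/3}
  \draw (\x,\a)--(\x,\b);
\foreach \a/\b/\y in {0/13/3,0/4.2/2.4,4.8/7.2/2.4,7.8/9/2.4,%
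                      0/1.2/0,1.8/11.2/0,11.8/13/0}
  \draw[line width=2.5pt] (\a,\y)--(\b,\y);
\node at (6.5,3.3) {$u=p_3$};
\node at (1.5,2.67) {$p_0$}; \node at (5.3,2.67) {$p_1$};
\node at (8.3,2.67) {$p_2$};
\node at (0.6,-0.35) {$q_0$}; \node at (6.5,-0.35) {$q_1$};
\node at (12.4,-0.35) {$q_2=c$};
\node[left] at (-0.3,3) {$1$}; \node[left] at (-0.3,2.4) {$2$};
\node[left] at (-0.3,0) {$h+2$};
\end{tikzpicture}
\caption{The drawing of $G[A_1]$ for the walk
$(0,0),(0,1),(1,1),(2,1),(3,1),(3,2)$. Drawings of hanging arcs are shaded.}
\label{fig:sweep}
\end{figure}

\begin{theorem}\label{thm:upper}
Every arc $A$ has a $(2bd(A)+1)$-drawing. In particular,
$\OPT(G)\le 2bd^{\free}(G)+1$.
\end{theorem}
\begin{proof}
This is clear for trivial arcs. Otherwise take a set $F$ that attains
$bd(A)$. By induction its hanging arcs have $h$-drawings for $h=2bd(A)-1$,
and Lemma~\ref{lem:sweep} applies.
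\end{proof}

\noindent{\bf Comparison to \cite{WAOA,BD}: }
The ladder on two layers, with recursive drawings between its rungs and the
root-edge above it, is due to Biedl \cite{WAOA}. In \cite{BD}, the ladder is
drawn first, then the root-edge is lifted, then the fans are inserted, and
finally room is made for the hanging subgraphs. We split at $c$, as the
dynamic program of \cite{BD} does, and treat $u$ as the last vertex on one
side of the ladder. The fans then need no stage of their own, and nothing
is rerouted.

\section{From Drawing to Rank}\label{sec:lower}

We now show that a drawing of small height forces some full arc to have
small rank. The idea is as follows. The drawing yields a path decomposition
with small bags. Of two cores, one is avoided by a path that runs from the
first bag to the last. Restricting the decomposition to this core therefore
shrinks every bag, and we can use induction.

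The first step is the bound of Felsner, Liotta and Wismath \cite{FLW}. We
include a proof for our drawing model, based on the vertex order used in
\cite{Trans}.

\begin{lemma}\label{lem:pw}
A graph with a drawing of height $H$ has pathwidth at most $H$.
\end{lemma}
\begin{proof}
Sort the vertices as $w_1,\dots,w_n$ by the $x$-coordinates of their left
endpoints. Let $X_j$ consist of $w_j$ and, for each layer, the last of
$w_1,\dots,w_{j-1}$ on that layer (if any). Then $|X_j|\le H+1$, and each
vertex lies in an interval of bags. Let $(w_i,w_j)$ be an edge with $i<j$.
If $w_i\notin X_j$, then some $w_\ell$ with $i<\ell<j$ lies on the layer of
$w_i$. So $w_i$ ends strictly before $w_\ell$ begins, and hence strictly
before $w_j$ begins. The edge thus cannot be vertical, and if it were
horizontal it would meet $w_\ell$. Therefore $w_i\in X_j$.
\end{proof}

The second step involves no geometry.

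\begin{lemma}\label{lem:lower}
Let $A=[u,v]$ be an arc with $\rho(A)\ge k\ge1$, and let $X_1,\dots,X_m$ be
a path decomposition of $G[A]$ such that $X_m$ contains an end $r$ of $A$.
Then some bag has at least $k+2$ vertices.
\end{lemma}
\begin{proof}
Discard the first bag as long as it is a subset of the second. Afterwards
some vertex lies in $X_1$ and in no other bag. All its neighbours are in
$X_1$ too, so $X_1$ contains a triangle $T$. This settles the case $k=1$,
and we continue by induction on $k$.

For $k\ge2$, the interior of $A$ contains two edge-disjoint $(k-1)$-cores.
They share at most one vertex, so one of them, say $B=[a,b]$, does not
contain all three vertices of $T$. By Observation~\ref{obs:arcs}(a), no
vertex of $T$ is interior to $B$. Hence all three lie on the path
$$R\;=\;b,\dots,v,u,\dots,a$$
that follows $A$ from $b$ to $v$, takes the edge $(v,u)$, and follows $A$
from $u$ to $a$. Note that $r\ne a,b$, because $B$ lies in the interior
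of $A$.

Let $P$ be a shortest subpath of $R-\{a,b\}$ from $r$ to a vertex of $T$.
It contains only one vertex of $T$, so one of the two components of $R-P$
contains another. Call this component $Q$. It has exactly one vertex
$z\in\{a,b\}$ in common with $B$. Define
$$Y_i=\begin{cases}
(X_i\cap V(B))\cup\{z\} & \text{if $X_i$ meets $Q$,}\\
X_i\cap V(B) & \text{otherwise.}
\end{cases}$$
Since $Q$ is connected and contains $z$, this is a path decomposition of
$G[B]$. Since $Q$ meets $T$, we have $z\in Y_1$. Induction, applied to $B$
and $Y_m,\dots,Y_1$, gives an index $i$ with $|Y_i|\ge k+1$. So $X_i$ has
at least $k+1$ vertices in $B\cup Q$. The path $P$ is disjoint from
$B\cup Q$, and it meets $X_i$ because it meets both $X_1$ and $X_m$. Thus
$|X_i|\ge k+2$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every maximal outerplanar graph $G$ satisfies
$ud^{\free}(G)+1\le pw(G)\le\OPT(G)$.
\end{theorem}
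\begin{proof}
Take a path decomposition with non-empty bags of size at most $pw(G)+1$,
and a full arc $A$ that ends at a vertex of the last bag. Then $G[A]=G$, so
$\rho(A)+2\le pw(G)+1$ by Lemma~\ref{lem:lower}, while
$ud^{\free}(G)\le\rho(A)$ by Lemma~\ref{lem:rank}. The second inequality is
Lemma~\ref{lem:pw}.
\end{proof}

The lower bound also holds for poly-line drawings with bends on layers.
Such a drawing is a straight-line drawing of a subdivision of $G$, and
contracting edges does not increase the pathwidth.

Theorems~\ref{thm:upper} and~\ref{thm:lower} and Lemma~\ref{lem:rank} prove
\eqref{eq:chain}. Lemma~\ref{lem:time} in the appendix finds a drawing of
height at most $2ud^{\free}(G)+1$ in linear time, and so we have:

\begin{theorem}\label{thm:main}
Given a maximal outerplanar graph $G$, one can find in linear time a
drawing of height at most $2ud^{\free}(G)+1\le 2pw(G)-1\le 2\OPT(G)-1$.
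\end{theorem}

\noindent{\bf Comparison to \cite{BD}: }
The paths $P$ and $Q$ are the combinatorial counterparts of the dividing
path and the escape path of \cite{BD}. That proof extracts an entire
umbrella from the drawing. Its handle must end at an edge of $C$ that is
exposed on one side, and a separate induction rebuilds the drawing until
such an edge exists. We follow only one core, and the triangle in the first
bag serves in place of the exposed edge. Deleting a path that meets every
bag is the classical way to bound the pathwidth of trees from below
\cite{EST}, and decompositions with a prescribed vertex in an end bag
appear, for example, in \cite{BJS}.

\section{Conclusions and Future Work}

We gave a short proof that the height of maximal outerplanar graphs can be
approximated within a factor of 2. It shows that the umbrella depth is a
lower bound already on the pathwidth, and so the bound $4pw(G)-3$ of
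\cite{WAOA} improves to $2pw(G)-1$ for these graphs. Two questions remain:
\begin{itemize}
\item Is the factor 2 in $\OPT(G)\le 2pw(G)-1$ best possible?
\item Biedl and Demontigny ask about outerplanar graphs that are not
maximal, and about computing $\OPT(G)$ exactly. Can a refined notion of
core help with either problem?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BBCR} J.~Babu, M.~Basavaraju, L.~S.~Chandran, and
D.~Rajendraprasad. 2-connecting outerplanar graphs without blowing up the
pathwidth. {\em Theor. Comput. Sci.}, 554:119--134, 2014.
\bibitem{BB} J.~Batzill and T.~Biedl. Order-preserving drawings of trees
with approximately optimal height (and small width).
{\em J. Graph Algorithms Appl.}, 24(1):1--19, 2020.
\bibitem{WAOA} T.~Biedl. A 4-approximation for the height of drawing
2-connected outer-planar graphs. In {\em WAOA 2012}, LNCS 7846, pages
272--285, 2013.
\bibitem{Trans} T.~Biedl. Transforming planar graph drawings while
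maintaining height. arXiv:1308.6693, 2013.
\bibitem{HS} T.~Biedl. Horton--Strahler number, rooted pathwidth and upward
drawings of trees. {\em Inf. Process. Lett.}, 175, 2022.
\bibitem{BD} T.~Biedl and P.~Demontigny. A 2-approximation for the height
of maximal outerplanar graph drawings. arXiv:1702.01719, 2017.
\bibitem{BJS} M.~Bria\'nski, G.~Joret, and M.~T.~Seweryn. Pathwidth vs
cocircumference. arXiv:2306.03621, 2023.
\bibitem{Dem} P.~Demontigny. {\em A 2-Approximation for the Height of
Maximal Outerplanar Graph Drawings}. Master's thesis, University of
Waterloo, 2016.
\bibitem{DFK} V.~Dujmovi\'c et al. On the parameterized complexity of
layered graph drawing. {\em Algorithmica}, 52(2):267--292, 2008.
\bibitem{EST} J.~A.~Ellis, I.~H.~Sudborough, and J.~S.~Turner. The vertex
separation and search number of a graph. {\em Inf. Comput.},
113(1):50--79, 1994.
\bibitem{FLW} S.~Felsner, G.~Liotta, and S.~Wismath. Straight-line drawings
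on restricted integer grids in two and three dimensions.
{\em J. Graph Algorithms Appl.}, 7(4):363--398, 2003.
\bibitem{Mit} S.~L.~Mitchell. Linear algorithms to recognize outerplanar
and maximal outerplanar graphs. {\em Inf. Process. Lett.},
9(5):229--232, 1979.
\bibitem{Sud} M.~Suderman. Pathwidth and layered drawings of trees.
{\em Int. J. Comput. Geom. Appl.}, 14(3):203--225, 2004.
\end{thebibliography}

\appendix
\section{Computing the Rank}

\begin{lemma}\label{lem:time}
The ranks of all arcs, and a drawing of $G$ of height at most
$2ud^{\free}(G)+1$, can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
The cycle $C$ and the inner faces, and with them the children of all arcs,
are found in linear time by repeatedly removing vertices of degree 2
\cite{Mit}. Number the vertices along $C$, so that containment tests take
constant time.

For an arc $A$ of rank $k\ge1$, let $L(A)$ be the list of the $k$-cores in
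$A$. By Observation~\ref{obs:cores}, at most one of them lies in the
interior, at most one uses the first edge, and at most one uses the last
edge. So $|L(A)|\le3$. If both children of $A$ are trivial, then
$\rho(A)=1$ and $L(A)=\{A\}$. Otherwise let $k$ be the larger rank of a
child, and let $L$ be the union of the lists of the children of rank $k$.
By Observation~\ref{obs:arcs}(c), $L$ holds all $k$-cores in $A$, and no
$(k+1)$-core is properly contained in $A$. Therefore
$$(\rho(A),L(A))=\begin{cases}
(k+1,\{A\}) & \text{if two members of $L$ lie in the interior of $A$,}\\
(k,L) & \text{otherwise.}
\end{cases}$$
With memoization, this rule handles all $4n-6$ arcs in $O(n)$ time.

Now take a full arc of least rank; this rank is $ud^{\free}(G)$. Draw it
recursively with Lemma~\ref{lem:sweep}, at each arc $A$ reading off from
$L(A)$ the set $F$ described in the proof of Lemma~\ref{lem:rank}. The rank
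drops in each recursive call, so $A$ receives a $(2\rho(A)+1)$-drawing.

To list the hanging arcs, rungs and spokes in order, descend from $A$
through the arcs that contain an end of $A$ or an edge of $F$. None of
these lies in a hanging arc, so the whole recursion descends through each
arc at most once. The sweep needs only the widths of the recursive
drawings, and it records a translation and reflections for each of them.
One top-down pass composes these maps into final coordinates. The total
time is $O(n)$.
\end{proof}

\noindent{\bf Bonnet depth: }
The same method reaches height $2bd^{\free}(G)+1$ in linear time. In
Definition~\ref{def:core}, require in addition that the two $k$-cores lie
in the same child. By Observation~\ref{obs:arcs}(c),
Observation~\ref{obs:cores} and the rule above remain true with the same
addition. An arc of modified rank $k$ has at most one interior $k$-core per
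child, so the lists have at most four entries, and one edge per child
suffices to hit all interior $k$-cores. For $k\ge2$, one edge cannot hit two
$(k-1)$-cores in the same child. As in Lemma~\ref{lem:rank}, the modified
rank therefore equals $bd$, and the lists supply optimal sets $F$.

\end{document}
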